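\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\KN}{\mathcal{KN}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\epsilon}

\title{Fusion and the range of Kirillov's positivity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a solvable lattice model for every member of Kirillov's five-parameter family of divided difference operators, with arbitrary column parameters and two permutations on the boundary. Its weights come by fusion from the $R$-matrix of quantum affine $\mathfrak{sl}(1|n)$. This identifies the three-parameter model of Brubaker, Dasher and their coauthors, and proves its solvability by hand. We then turn to Kirillov's positivity conjecture, which is false as stated. We prove that it becomes true, with all three parameters free, when the initial monomial is steep enough. For arbitrary dominant initial monomials we prove positivity on a three-dimensional cone of parameters. Outside one quadrant, we determine exactly the real parameters at which the conjecture holds.
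\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many polynomials of Schubert calculus and representation theory are produced by applying divided difference operators to a single monomial. Such a recursion subtracts at every step, so it hides the signs of the coefficients. A solvable lattice model can expose them: the Yang--Baxter equation shows that a partition function obeys the recursion, and the Boltzmann weights then give a formula for it. Brubaker, Dasher, Hu, Jain, Li, Lin, Mihaila, Tran and \"Unel \cite{BD} carried this out for a three-parameter family of operators due to A.~N.~Kirillov \cite{Ki}. They verified the Yang--Baxter equation by computer, and left open both the quantum group origin of their weights and the extent of positivity in the family. This paper addresses these two questions.

Let $s_i$ exchange $x_i$ and $x_{i+1}$, and let $\partial_i=(x_i-x_{i+1})^{-1}(1-s_i)$. Kirillov showed that the operators
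\[
T_i=b+(c_1x_i+c_2x_{i+1}+d+ex_ix_{i+1})\partial_i
\]
satisfy the braid relations when $(c_1+b)(c_2-b)=de$. By a theorem of Zemel \cite{Ze}, they are essentially the only non-degenerate polynomial divided difference operators that do. Put
\[
p=c_1+b,\qquad q=c_2-b,\qquad a=b+q-p.
\]
Since $de=pq$, we can write $d+px+qy+exy=P(x)Q(y)$ with $P,Q$ of degree at most one. Then
\begin{equation}\label{eq:T}
T_i=P(x_i)Q(x_{i+1})\partial_i+bs_i,\qquad
\bar T_i:=T_i+a-b=Q(x_i)P(x_{i+1})\partial_i+as_i ,
\end{equation}
and the Hecke relation of \cite{Ki,Ze} reads $T_i\bar T_i=ab$. For $w\in S_n$, define $T_w$ and $\bar T_w$ using any reduced word. For $\zeta\in\N^n$, let $\zeta^+$ be its decreasing rearrangement, and let $v_\zeta$ be the shortest permutation $v$ with $\zeta_{v(i)}=\zeta_i^+$ for all $i$.

\begin{definition}
Fix polynomials $\xi_0,\eta_0,\dots,\xi_N,\eta_N$ in one variable, each of degree at most one. For a partition $\mu=(\mu_1\ge\dots\ge\mu_n)$ with $\mu_1\le N$, put
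\[
F_\mu=\prod_{i=1}^n\Big(\prod_{j<\mu_i}\xi_j(x_i)\prod_{j>\mu_i}\eta_j(x_i)\Big).
\]
\end{definition}

The choice $\xi_j=x$, $\eta_j=1$ gives $F_\mu=\bx^\mu$. The choice $\xi_j=x+y_{j+1}$, $\eta_j=1$ gives the initial terms of Kirillov's double polynomials. Up to a symmetric factor, any product $f_1(x_1)\cdots f_n(x_n)$ occurs (Remark~\ref{rem:seeds}).

\begin{theorem}\label{thm:main}
For all operators \eqref{eq:T} and all $\xi_j,\eta_j$, there is a solvable lattice model, with weights polynomial in the parameters, such that for each $w\in S_n$ and each $\zeta\in\{0,\dots,N\}^n$ some boundary condition has partition function
\[
T_w\,\bar T_{v_\zeta}\,F_{\zeta^+}.
\]
Its weights are obtained by fusion from the $R$-matrix of quantum affine $\mathfrak{sl}(1|n)$.
\end{theorem}

The main theorem of \cite{BD} is the case in which $d=1$, $\xi_j=x$, $\eta_j=1$, and $\zeta$ is a partition with distinct parts. Repeated parts are treated there up to a scalar that can vanish. According to \cite{BD}, the thesis \cite{Da} extends the model to arbitrary $d$. We have not seen that thesis and claim no priority for this extension. Fused weights for this superalgebra were computed by Aggarwal, Borodin and Wheeler \cite{ABW}, after the bosonic theory of \cite{BW}. What Theorem~\ref{thm:main} adds is that Kirillov's operators are governed by such weights after a M\"obius change of variable, together with a form of the weights that survives every degeneration.

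Kirillov's conjecture concerns the \emph{three-parameter family}
\begin{equation}\label{eq:three}
d=1,\qquad a=-\alpha,\qquad b=-\beta,\qquad p=\alpha+\gamma,\qquad q=\beta+\gamma,\qquad e=pq .
\end{equation}
Let $\rho=(n-1,\dots,1,0)$, and put $\KN_w=T_w\bx^\rho$ and $K_\zeta=T_{v_\zeta}\bx^{\zeta^+}$. The \emph{twisted Kirillov polynomials} of \cite{BD} are the $T_w\bx^\mu$ for which $\mu$ has distinct parts and $\mu_n=0$.

\begin{conjecture}[Kirillov \cite{Ki}]\label{conj}
For every $n$, the polynomials $\KN_w$ with $w\in S_n$ and $K_\zeta$ with $\zeta\subset\rho$ have coefficients in $\N[\alpha,\beta,\gamma]$.
\end{conjecture}

Both halves are disproved in \cite{BD}. The same paper proves positivity of $\KN_w$ on two planes: in $\N[\alpha,\beta]$ when $\gamma=0$, strengthening \cite{CZ}, and in $\N[-\alpha,-\beta]$ when $\alpha+\beta+\gamma=0$, generalizing \cite{Liu}. Our first application enlarges the second of these to a three-dimensional cone, and covers both halves of the conjecture.

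\begin{theorem}\label{thm:cone}
For all $w,u\in S_n$ and all partitions $\mu$,
\[
T_w\bar T_u\bx^\mu\in\N[a,b,d,e,p,q][\bx].
\]
In particular, in the three-parameter family, all $\KN_w$ and all $K_\zeta$ have coefficients in
$\N[-\alpha,-\beta,\alpha+\gamma,\beta+\gamma]$.
When $\beta=\gamma=0$, they have coefficients in $\N[\alpha]$.
\end{theorem}

The second application has Kirillov's own signs. Call $\mu\in\N^n$ \emph{steep} if $\mu_i\ge(n-i)(\mu_{i+1}+1)$ for $1\le i<n$.

\begin{theorem}\label{thm:steep}
In the three-parameter family, if $\mu$ is steep, then for every $w\in S_n$ the coefficients of $T_w\bx^\mu$ lie in
\[
\N[\alpha+\gamma,\ \beta+\gamma,\ \gamma,\ \alpha\beta]\ \subset\ \N[\alpha,\beta,\gamma].
\]
\end{theorem}

Some condition on $\mu$ is needed here, because of the counterexamples at $\mu=\rho$. Finally, we show that the ranges of parameters in these theorems are sharp. We say that Conjecture~\ref{conj} \emph{holds at} a point of $\mathbb R^3$ if all of its polynomials have non-negative coefficients there.

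\begin{theorem}\label{thm:range}
Let $\alpha,\beta,\gamma$ be real, with $\alpha\le0$ or $\beta\ge0$.
\begin{enumerate}
\item Conjecture~\ref{conj} holds at $(\alpha,\beta,\gamma)$ if and only if either $\beta=\gamma=0\le\alpha$, or
\begin{equation}\label{eq:cone}
-\gamma\le\alpha\le0\quad\text{and}\quad-\gamma\le\beta\le0 .
\end{equation}
\item If $\alpha<0$, then all $\KN_w$ have non-negative coefficients if and only if \eqref{eq:cone} holds.
\item All $T_w\bx^\mu$ with $\mu$ steep have non-negative coefficients if and only if $\alpha+\gamma$, $\beta+\gamma$, $\gamma$ and $\alpha\beta$ are non-negative.
\end{enumerate}
\end{theorem}

So in the octant $\alpha,\beta,\gamma\ge0$, for which it was made, the conjecture holds only on the $\alpha$-axis and the $\gamma$-axis.

Our classification is not complete. We do not decide the quadrant $\alpha>0>\beta$. For $\alpha\ge0$ we do not determine the range of the first half of the conjecture taken alone; in particular, we leave open whether $\KN_w$ is positive when $\beta=0$ and $\alpha,\gamma>0$. We also make no claim that the steepness bound is optimal.

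\section{The lattice model}

We treat $b$ and the coefficients of $P,Q,\xi_j,\eta_j$ as independent indeterminates. The resulting identities are polynomial, so they survive every specialization. For $f=f_0+f_1x$ and $g=g_0+g_1x$, put $[f,g]=f_0g_1-f_1g_0$. Then $[P,Q]=a-b$, and for every $\xi$ of degree at most one,
\begin{equation}\label{eq:bracket}
(a-b)\,\xi=[P,\xi]\,Q-[Q,\xi]\,P,\qquad P(x)Q(y)-Q(x)P(y)=(a-b)(y-x).
\end{equation}
We write $h_k=(a^{k+1}-b^{k+1})/(a-b)$, so that $h_{-1}=0$ and $h_k\in\N[a,b]$.

\subsection{Boltzmann weights}

The grid has rows $1,\dots,n$, numbered from the top, and columns $0,\dots,N$, numbered from the left. Row $i$ carries the variable $x_i$, and column $j$ carries the pair $(\xi_j,\eta_j)$. A horizontal edge is labeled by a \emph{color} in $\{1,\dots,n\}$ or by $0$, which means that it is empty. A vertical edge is labeled by a set of colors. Colors are conserved at each vertex and travel down and to the left.

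Consider a vertex with north label $\Sigma$, in a row with variable $x$ and a column with pair $(\xi,\eta)$. Put
\[
k=|\Sigma|,\qquad k_c=\#\{c'\in\Sigma:c'>c\},\qquad \kappa_k=b^k[\eta,\xi]+h_{k-1}[\eta,Q][P,\xi].
\]
Its weight is given in Table~\ref{tab:weights}. The weight of a state is the product of the weights of its vertices.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cccll}
\toprule
type & west & east & condition & weight\\
\midrule
1 & $0$ & $0$ & & $b^k\eta+h_{k-1}[\eta,Q]\,P$\\
2 & $c$ & $c$ & $c\notin\Sigma$ & $(ab)^{k_c}\,\xi$\\
3 & $c$ & $c$ & $c\in\Sigma$ & $(ab)^{k_c}\big([Q,\xi]\,P-b\,\xi\big)$\\
4 & $c$ & $0$ & $c\in\Sigma$ & $b^{k_c}$\\
5 & $0$ & $c$ & $c\notin\Sigma$ & $a^{k_c}\kappa_k\,PQ$\\
6 & $c$ & $c'$ & $c\in\Sigma$, $c'\notin\Sigma$, $c<c'$ & $b^{k_c}a^{k_{c'}}[Q,\xi]\,P$\\
7 & $c$ & $c'$ & $c\in\Sigma$, $c'\notin\Sigma$, $c>c'$ & $b^{k_c}a^{k_{c'}-1}[P,\xi]\,Q$\\
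\bottomrule
\end{tabular}
\medskip
\caption{The weights. Here $c,c'$ are colors, and $P,Q,\xi,\eta$ are evaluated at $x$. The south label is determined by conservation. All other vertices have weight $0$.}
\label{tab:weights}
\end{table}

In the three-parameter family with $\xi=x$ and $\eta=1$, these are the weights of \cite{BD}, with one change. There the factor $\kappa_k$ is attached to the vertex of type 4 that takes a set of size $k+1$ to a set of size $k$. Moving it to type 5 rescales the vertical labels. This does not affect solvability, and it removes the scalar mentioned in the introduction.

\subsection{Boundary conditions and partition functions}

Given $w\in S_n$ and $\zeta\in\{0,\dots,N\}^n$, the system $\cS_w^\zeta$ has the following boundary. The color $n+1-i$ enters at the top of column $\zeta_i$. The left edge of row $i$ has the color $\pi_w(i)=n+1-w^{-1}(i)$. The right and bottom boundaries are empty. The partition function $Z(\cS_w^\zeta)$ is the sum of the weights of all states. Each color forms a single path, so type 3 never occurs.

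For each $\zeta$ there is one choice of $w$ for which the system is frozen.

\begin{proposition}\label{prop:frozen}
If $v=v_\zeta$, then $Z(\cS_{v^{-1}}^\zeta)=(ab)^{\ell(v)}F_{\zeta^+}$.
\end{proposition}

\begin{proof}
Let $\mu=\zeta^+$. Row $i$ must deliver the color $n+1-v(i)$, which enters in column $\mu_i$. Suppose that the colors leaving in rows $i,\dots,n$ are still in their initial columns when they reach row $i$. Then the columns to the right of $\mu_i$ are empty. As $v$ is shortest, the color $n+1-v(i)$ is the largest one left in its column. It turns west with weight $1$ and occupies every horizontal edge to its left, so no other color moves. By induction there is only one state.

Row $i$ contributes $\eta_j(x_i)$ for each $j>\mu_i$ and $\xi_j(x_i)$ for each $j<\mu_i$. It also contributes $ab$ for each $i'>i$ with $\mu_{i'}<\mu_i$ and $v(i')<v(i)$. These pairs $(i,i')$ are all the inversions of $v$.
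\end{proof}

Here is the precise form of Theorem~\ref{thm:main}. It is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:precise}
For all $w$ and $\zeta$, we have $Z(\cS_w^\zeta)=T_w\bar T_{v_\zeta}F_{\zeta^+}$.
\end{theorem}

For example, take $n=2$, $N=1$, $\zeta=(1,0)$ and $w=s_1$, and write $\xi=\xi_0$, $\eta=\eta_1$. Color $2$ either stays in its column during the first row or moves to column $0$. The two states give
\[
\big(b\,\eta(x_1)+[\eta,Q]P(x_1)\big)\xi(x_2)+[Q,\xi]P(x_1)\,\eta(x_2)
=[\eta,\xi]P(x_1)Q(x_2)+b\,\eta(x_1)\xi(x_2),
\]
which is $T_1\big(\xi(x_1)\eta(x_2)\big)$.

\begin{remark}\label{rem:seeds}
Let $f_1,\dots,f_n\in\mathbb C[x]$ be non-zero of degree at most $r$, where $r\ge1$, and take $\mu=r\rho$. Choose the $\xi_j$ with $\mu_{i+1}\le j<\mu_i$ to have product $f_i$, and the $\eta_j$ with $\mu_{i+1}<j\le\mu_i$ to have product $f_{i+1}$. Then $F_\mu$ is $\prod_if_i(x_i)$ times a symmetric function, and that factor commutes with every $T_w$.
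\end{remark}

\section{Solvability by fusion}

Let $V$ have basis $\ep_0,\dots,\ep_n$, and let $W$ have a basis $\ep_\Sigma$ indexed by sets of colors. Table~\ref{tab:weights} defines an operator $L(x)\colon W\otimes V\to V\otimes W$, taking the labels (north, east) to the labels (west, south). The model is \emph{solvable} if some non-zero operator $R(x,y)$ on $V\otimes V$ satisfies
\begin{equation}\label{eq:RLL}
R_{12}(x,y)\,L_{23}(y)L_{12}(x)=L_{23}(x)L_{12}(y)\,R_{23}(x,y)
\end{equation}
for all $(\xi,\eta)$. Both sides are maps $W\otimes V\otimes V\to V\otimes V\otimes W$.

\subsection{The $R$-matrix}

Define operators $H$ and $\bar H=H+a-b$ on $V\otimes V$ as follows, omitting tensor signs:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 & H(\ep_i\ep_j) & \bar H(\ep_i\ep_j)\\ \hline
i<j & \ep_j\ep_i+(b-a)\,\ep_i\ep_j & \ep_j\ep_i\\
i>j & ab\,\ep_j\ep_i & ab\,\ep_j\ep_i+(a-b)\,\ep_i\ep_j\\
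i=j=0 & b\,\ep_i\ep_j & a\,\ep_i\ep_j\\
i=j>0 & -a\,\ep_i\ep_j & -b\,\ep_i\ep_j
\end{array}
\]
Then $H\bar H=ab$. Write $H_i$ and $\bar H_i$ for these operators acting in positions $i,i+1$ of a tensor power. On the rearrangements of a weakly increasing word, the formulas for $\bar H_i$ are those of a Hecke algebra module induced from a character of a parabolic subalgebra, in its standard basis. Hence the $\bar H_i$ satisfy the braid relations, and so do the $H_i$. Put
\begin{equation}\label{eq:Rcheck}
\check R(x,y)=P(x)Q(y)+(y-x)H=\frac{P(x)Q(y)\,\bar H-Q(x)P(y)\,H}{a-b},
\end{equation}
where the second equality is \eqref{eq:bracket}. Let $G(x)$ multiply $\ep_0$ by $Q(x)$ and fix the other basis vectors, and put
\[
R(x,y)=\big(G(y)\otimes G(x)\big)\,\check R(x,y)\,\big(G(x)\otimes G(y)\big)^{-1}.
\]
This changes only two kinds of entry. The diagonal entry at $\ep_0\ep_c$ becomes $P(y)Q(y)$, and the one at $\ep_c\ep_0$ becomes $P(x)Q(x)$. So $R$ is polynomial. In the three-parameter family it is the $R$-matrix of \cite{BD}.

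\begin{theorem}\label{thm:RLL}
The operators $L$ and $R$ satisfy \eqref{eq:RLL}.
\end{theorem}

\subsection{Fusion}

We follow the fusion method of \cite{KRS}, in the Hecke algebra form that goes back to \cite{Ji}. Fix $M>n$. Regard
\[
\cH=H_1H_2\cdots H_M\qquad\text{and}\qquad\bar\cH=\bar H_1\bar H_2\cdots\bar H_M
\]
as maps $V^{\otimes M}\otimes V\to V\otimes V^{\otimes M}$, and put
\[
L^{M}(x)=\frac{[P,\xi]\,Q(x)\,\bar\cH-[Q,\xi]\,P(x)\,\cH}{a-b}.
\]

\begin{lemma}\label{lem:tensor}
The operators $L^M$ and $\check R$ satisfy \eqref{eq:RLL}.
\end{lemma}

\begin{proof}
For $X,Y\in\{H,\bar H\}$, put $Y*X=(Y_2X_1)(Y_3X_2)\cdots(Y_{M+1}X_M)$. Since distant generators commute, this equals $(Y_2\cdots Y_{M+1})(X_1\cdots X_M)$. The braid relation gives $H_1(X*X)=(X*X)H_{M+1}$. The coefficients of $H*H$ and $\bar H*\bar H$ in $L^M_{23}(y)L^M_{12}(x)$ are symmetric in $x$ and $y$, so these terms satisfy \eqref{eq:RLL}.

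It remains to treat $U=H*\bar H$ and $U'=\bar H*H$. From $H_iH_{i+1}\bar H_i=\bar H_{i+1}H_iH_{i+1}$ we get
\[
H_1U=U'H_{M+1},\qquad\text{and hence}\qquad \bar H_1U'=U\bar H_{M+1}.
\]
With $r=P(x)Q(y)$ and $r'=Q(x)P(y)$, we must show that
\[
(r\bar H_1-r'H_1)(r'U+rU')=(rU+r'U')(r\bar H_{M+1}-r'H_{M+1}).
\]
The coefficients of $r^2$ and $r'^2$ agree by the two relations above. Those of $rr'$ agree because $\bar H-H=a-b$:
\[
\bar H_1U-H_1U'=U'H_{M+1}-U\bar H_{M+1}+(a-b)(U+U')=U'\bar H_{M+1}-UH_{M+1}.\qedhere
\]
\end{proof}

Let $W_M$ be the quotient of $V^{\otimes M}$ by the images of all $H_i-b$. It is the degree $M$ part of the algebra with relations
\[
\ep_j\ep_i=a\,\ep_i\ep_j\quad(i<j),\qquad \ep_c^2=0\quad(c>0).
\]
It has a basis of increasing words $\ep_\Sigma=\ep_0^{M-k}\ep_{c_1}\cdots\ep_{c_k}$, where $\Sigma=\{c_1<\dots<c_k\}$. For $i<M$ we have $\cH H_i=H_{i+1}\cH$ and $\bar\cH H_i=H_{i+1}\bar\cH$. So $\cH$, $\bar\cH$ and $L^M$ descend to maps $W_M\otimes V\to V\otimes W_M$, and Lemma~\ref{lem:tensor} holds for the descended map.

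\begin{lemma}\label{lem:entries}
The non-zero entries from $\ep_\Sigma\otimes\ep_j$ to $\ep_i\otimes\ep_{\Sigma'}$ are as follows. Here $k_0=k$, and in the last three rows $i\in\Sigma\cup\{0\}$ and $j\notin\Sigma$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
 & \bar\cH & \cH\\ \hline
i=j=0 & (ab)^ka^{M-k} & (ab)^kb^{M-k}\\
i=j>0,\ j\notin\Sigma & (ab)^{k_j} & (ab)^{k_j}\\
i=j\in\Sigma & -b\,(ab)^{k_j} & -a\,(ab)^{k_j}\\
i>j & (a-b)\,b^{k_i}a^{k_j-1} & 0\\
0<i<j & 0 & (b-a)\,b^{k_i}a^{k_j}\\
0=i<j & 0 & (b-a)\,b^{k}a^{k_j}h_{M-k-1}
\end{array}
\]
\end{lemma}

\begin{proof}
Think of the last letter as a carrier moving left through the word. On meeting a different letter it either passes it or, when the definition allows, takes its place and sends that letter on as the new carrier. Call the second event an exchange. The diagonal entries come from the term with no exchange. An exchange that leaves a repeated color gives zero in $W_M$.

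For $\bar\cH$, use the increasing word. An exchange occurs only with a letter $i>j$, and the new carrier then meets only smaller letters. So there is at most one exchange, and its weight is $(ab)^{k_i}(a-b)$. Sorting the resulting word moves $\ep_j$ past $k_j-k_i-1$ letters, each giving a factor $a$.

For $\cH$, use the decreasing word, which is $\ep_\Sigma$ times $a$ to the power of its number of inversions. An exchange occurs only with a letter $i<j$, and again at most once. If $i>0$, its weight is $(b-a)(ab)^{k_i}$, and the word loses $k_i-k_j$ inversions. If $i=0$, suppose that the exchanged letter has $r$ zeros to its right. The weight is $(b-a)b^{M-k-1-r}(ab)^k$, and the number of inversions changes by $r-(k-k_j)$. Summing over $0\le r<M-k$ gives the last entry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RLL}]
First let $\eta$ be
\[
\eta^{(M)}=\frac{a^M[P,\xi]\,Q-b^M[Q,\xi]\,P}{a-b}.
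\]
Then $[\eta,Q]=-b^M[Q,\xi]$, $[\eta,P]=-a^M[P,\xi]$ and $[\eta,\xi]=[P,\xi][Q,\xi]h_{M-1}$. It follows that
\[
\kappa_k=[P,\xi][Q,\xi]\,(ab)^kh_{M-k-1}.
\]
By Lemma~\ref{lem:entries} and \eqref{eq:bracket}, the entries of $L^M$ of types 1, 2, 3, 6 and 7 are those of Table~\ref{tab:weights}. The entries of types 4 and 5 are
\[
b^{k_c}a^{k-1}[P,\xi]\,Q\qquad\text{and}\qquad a^{k_c}b^kh_{M-k-1}[Q,\xi]\,P .
\]
After we divide each basis vector $\ep_\Sigma$ by $\prod_{0\le l<k}a^l[P,\xi]$, they become $b^{k_c}Q$ and $a^{k_c}\kappa_kP$. Conjugation by $G(x)$ then moves the factor $Q$ from the first to the second. Thus $L=GL^MG^{-1}$, and Lemma~\ref{lem:tensor} gives \eqref{eq:RLL} for $\eta=\eta^{(M)}$.

In general, a weight is linear in $\eta$ if its west label is $0$, and is independent of $\eta$ otherwise. Since $R$ preserves the number of zeros, each entry of \eqref{eq:RLL} is a homogeneous polynomial identity in the two coefficients of $\eta$. It holds for the infinitely many pairwise non-proportional $\eta^{(M)}$, so it holds identically.
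\end{proof}

\subsection{Comparison with known $R$-matrices}\label{sec:known}

Suppose that $a\neq b$ and $ab\ne0$; the other cases are limits. Put $z(x)=Q(x)/P(x)$, $\mathsf z=z(x)/z(y)$ and $\mathsf q^2=b/a$. By \eqref{eq:Rcheck}, $\check R$ is a scalar multiple of $(\bar H-\mathsf zH)/a$. The entries of this matrix are:
\begin{itemize}
\item $1-\mathsf q^2\mathsf z$ on $\ep_0\ep_0$, and $\mathsf z-\mathsf q^2$ on $\ep_c\ep_c$;
\item $(1-\mathsf q^2)\mathsf z$ or $1-\mathsf q^2$ when two different labels stay in place;
\item $(1-\mathsf z)/a$ or $b(1-\mathsf z)$ when they pass each other.
\end{itemize}
A diagonal twist replaces the last two entries by $\mathsf q(1-\mathsf z)$. The result is the Perk--Schultz matrix \cite{PS} of $U_{\mathsf q}(\widehat{\mathfrak{sl}}(1|n))$, and $W_M$ is the $M$-th symmetric power of its standard module. So Table~\ref{tab:weights} is the continuation in $M$ of the fused weights, in the coordinate $x$ instead of $z$.

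This answers the question in \cite{BD} about the origin of their model, which is identified there only in two limits with $\alpha\beta=\gamma=0$. It also confirms their suggestion that the vertical edges carry symmetric powers.

\section{Proof of the main theorem}\label{sec:proof}

Put $\Delta(x,y)=P(x)Q(y)+b(y-x)$. This is the eigenvalue of $R(x,y)$ on $\ep_0\ep_0$, and \eqref{eq:T} can be rewritten as
\begin{equation}\label{eq:Delta}
(x_{i+1}-x_i)\,T_i=\Delta(x_i,x_{i+1})\,s_i-P(x_i)Q(x_{i+1}).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:precise}]
Fix $\zeta$ and write $Z_w=Z(\cS_w^\zeta)$. Suppose that $\ell(s_iw)>\ell(w)$, or equivalently $\pi_w(i)>\pi_w(i+1)$. We use the standard train argument. Attach $R(x_i,x_{i+1})$ to the left of rows $i$ and $i+1$, with outer labels $\pi_w(i)$ and $\pi_w(i+1)$. Move it through the columns by Theorem~\ref{thm:RLL}. This exchanges $x_i$ and $x_{i+1}$, and at the right boundary the $R$-matrix acts on $\ep_0\ep_0$. Hence
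\[
P(x_i)Q(x_{i+1})\,Z_w+(x_{i+1}-x_i)\,Z_{s_iw}=\Delta(x_i,x_{i+1})\,s_iZ_w .
\]
By \eqref{eq:Delta}, this says that $Z_{s_iw}=T_iZ_w$. Therefore $Z_w=T_wZ_{\mathrm{id}}$ for all $w$.

Let $v=v_\zeta$. Proposition~\ref{prop:frozen} gives $T_{v^{-1}}Z_{\mathrm{id}}=(ab)^{\ell(v)}F_{\zeta^+}$. Apply $\bar T_v$ and use $\bar T_vT_{v^{-1}}=(ab)^{\ell(v)}$. We obtain $Z_{\mathrm{id}}=\bar T_vF_{\zeta^+}$, which proves Theorem~\ref{thm:precise}. Theorem~\ref{thm:RLL} and Section~\ref{sec:known} supply the other assertions of Theorem~\ref{thm:main}.
\end{proof}

\section{Applications to Kirillov's conjecture}

\subsection{Positive weights}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Take $\xi_j=x$ and $\eta_j=1$. The weights of types 1, 2, 4, 5, 6 and 7 become, in that order,
\begin{gather*}
b^k+h_{k-1}(q+ex),\qquad (ab)^{k_c}x,\qquad b^{k_c},\qquad a^{k_c}(b^k+qh_{k-1})\big(d+(p+q)x+ex^2\big),\\
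b^{k_c}a^{k_{c'}}(d+px),\qquad b^{k_c}a^{k_{c'}-1}(d+qx).
\end{gather*}
All lie in $\N[a,b,d,e,p,q][x]$. Write $u=vu'$ with $u'$ in the stabilizer of $\mu$ and $v$ shortest. Then $\bar T_u\bx^\mu=a^{\ell(u')}\bar T_v\bx^\mu$, so Theorem~\ref{thm:precise} proves the first assertion. The second follows from \eqref{eq:three}.

Now let $\beta=\gamma=0$, so that $b=q=e=0$, $p=\alpha$ and $a=-\alpha$. Consider a state of $\cS_w^\mu$ of non-zero weight, where $\mu$ is a partition. At vertices of types 1 and 5 the set $\Sigma$ is empty. At type 2 we have $k_c=0$, and at types 4, 6 and 7 we have $c=\max\Sigma$. So every weight is $1$, $x$ or $1+\alpha x$, except for the weight $a^{k_{c'}-1}$ of type 7.

Call a color \emph{foreign} to a column if it entered the grid further to the right. Because $\mu$ is a partition, foreign colors are larger than those that entered in the column itself. A foreign color joins a column only when the column is empty or when its largest color leaves. Hence each vertical edge carries at most one foreign color. At a vertex of type 7 the color $c'$ is foreign, so $c$ is foreign too, and the other members of $\Sigma$ are smaller than $c'$. Thus $k_{c'}=1$ and the weight is $1$.
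\end{proof}

\begin{remark}
The first assertion is sharp for all real values of the five parameters. Each of $a,b,d,e,p,q$ is a coefficient of one of
\[
T_11=b,\quad \bar T_11=a,\quad T_1x_1=d+px_1+(b+q)x_2+ex_1x_2,\quad \bar T_1x_1=d+qx_1+(a+p)x_2+ex_1x_2.
\]
So the polynomials $T_w\bar T_u\bx^\mu$ are non-negative for all $n$ as soon as they are for $n=2$.
\end{remark}

From now on we work in the three-parameter family, where $P=1+px$, $Q=1+qx$ and $\gamma=b+q=a+p$. We abbreviate $P_i=P(x_i)$ and $Q_i=Q(x_i)$. We write $S_{[i,n]}$ for the group generated by $s_i,\dots,s_{n-1}$, and $[x_i^m]$ for the operation of taking the coefficient of $x_i^m$.

\subsection{Steep partitions}

When $\alpha,\beta>0$, the weights above have both signs, so we argue directly with the operators. Let $\cR=\N[p,q,\gamma,\alpha\beta]$. Call a polynomial \emph{positive} if its coefficients lie in $\cR$. Call a polynomial $F$ in $x_i,\dots,x_n$ \emph{Hecke-positive} if $T_wF$ is positive for every $w\in S_{[i,n]}$.

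The first lemma is a commutation rule of Chevalley type, in the spirit of \cite{PR}. Its point is that a factor $Q$ absorbs the sign in the relation $T_i^2=(p-q)T_i+\alpha\beta$.

\begin{lemma}\label{lem:sweep}
Let $i-1\le k<n$, let $v\in S_{[i,n]}$, and let $f\in\cR[x]$. Then the operator
\[
T_k\cdots T_{i+1}T_i\;Q_if(x_i)\;T_v
\]
is a sum of terms $g\,T_{v'}$ with $g$ positive and $v'\in S_{[i,n]}$.
\end{lemma}

\begin{proof}
We prove this for $v\in S_{[j,n]}$ with any fixed $j\le i$, and with $v'$ in that group, by induction on $k-i$. For $k=i-1$ there is nothing to prove. The Leibniz rule gives $T_ig=(s_ig)T_i+P_iQ_{i+1}(\partial_ig)$ for every polynomial $g$. Therefore
\[
T_i\,Q_if(x_i)=Q_{i+1}f(x_{i+1})\,(T_i+qP_i)+P_iQ_iQ_{i+1}\big(\partial_if(x_i)\big),
\]
and $\partial_if(x_i)$ is positive. Moreover,
\[
(T_i+qP_i)T_v=
\begin{cases}
T_{s_iv}+qP_i\,T_v&\text{if }\ell(s_iv)>\ell(v),\\
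\alpha\beta\,T_{s_iv}+pQ_i\,T_v&\text{if }\ell(s_iv)<\ell(v),
\end{cases}
\]
because $p-q+qP_i=pQ_i$. So $T_iQ_if(x_i)T_v$ is a sum of terms $g(x_i)\,Q_{i+1}f'(x_{i+1})\,T_{v'}$ with $g,f'\in\cR[x]$. The factor $g(x_i)$ commutes with $T_k\cdots T_{i+1}$, and the induction hypothesis applies to the rest.
\end{proof}

\begin{lemma}\label{lem:adjoin}
Let $F(x_2,\dots,x_n)$ be Hecke-positive, of degree at most $D$ in each variable. If $m\ge(n-1)(D+1)$, then $x_1^mF$ is Hecke-positive.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. By \eqref{eq:T}, each $T_i$ preserves the space of polynomials of degree at most $D$ in each variable. Write $w\in S_n$ as $s_k\cdots s_1v$ with $v\in S_{[2,n]}$. The lengths add, so
\[
T_w(x_1^mF)=T_k\cdots T_1\big(x_1^m\,T_vF\big).
\]
This is positive if $k=0$, so let $k\ge1$. Write $T_vF=\sum_{l=0}^Dx_2^lF_l$ with $F_l$ free of $x_2$. For $l<m$,
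\[
T_1(x_1^mx_2^l)=P_1Q_2\sum_{j=l}^{m-1}x_1^jx_2^{m+l-1-j}+b\,x_1^lx_2^m .
\]
Separating the terms with $j>D$ from the others, we get
\begin{equation}\label{eq:split}
T_1\big(x_1^m\,T_vF\big)=\sum_{j=D+1}^{m-1}x_1^jP_1\cdot Q_2\,x_2^{m-1-j}\,T_vF+\sum_{l=0}^DE_lF_l,
\end{equation}
where
\[
E_l=P_1Q_2\sum_{j=l}^{D}x_1^jx_2^{m+l-1-j}+b\,x_1^lx_2^m .
\]
By Lemma~\ref{lem:sweep} with $i=2$, the operator $T_k\cdots T_2$ takes the first sum in \eqref{eq:split} to a positive polynomial.

Consider the second sum. The polynomial $E_l$ is positive, since $x_1^lx_2^m$ has coefficient $q+b=\gamma$. Each of its monomials contains $x_2$ to a power
\[
m'\ge m-1-D\ge(n-2)(D+1).
\]
It therefore suffices to show that $T_k\cdots T_2(x_2^{m'}F_l)$ is positive for such $m'$. Write $v=v's_2\cdots s_r$ with $v'\in S_{[3,n]}$, and put $F'_l=[x_2^l]\,T_2\cdots T_rF$. For every $v''\in S_{[3,n]}$ we have $T_{v''}F_l'=[x_2^l]\,T_{v''s_2\cdots s_r}F$. Hence $F'_l$ is Hecke-positive in $x_3,\dots,x_n$, and $F_l=T_{v'}F'_l$. By induction, $x_2^{m'}F'_l$ is Hecke-positive. So
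\[
T_k\cdots T_2(x_2^{m'}F_l)=T_{s_k\cdots s_2v'}(x_2^{m'}F_l')
\]
is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steep}]
Apply Lemma~\ref{lem:adjoin} in the variables $x_i,\dots,x_n$, with $D=\mu_{i+1}$ and $m=\mu_i$. By downward induction on $i$, the monomial $x_i^{\mu_i}\cdots x_n^{\mu_n}$ is Hecke-positive.
\end{proof}

\subsection{Negative coefficients}

In this subsection $\alpha,\beta,\gamma$ are real. The main task is to exclude the range $\alpha<0<\beta$. We first show that the polynomials $\KN_w$ contain, as coefficients, polynomials with rapidly growing initial terms.

\begin{lemma}\label{lem:delete}
If all $\KN_w$ have non-negative coefficients, then so does
\[
T_w\Big(\bx^\rho\prod_{j=1}^n(1+\gamma x_j)^{\lambda_j}\Big)
\]
for every $n$, every $w\in S_n$ and every partition $\lambda$.
\end{lemma}

\begin{proof}
Call $\lambda\in\N^n$ \emph{good} if the conclusion holds for all $w\in S_n$. The zero vectors are good. We claim that if $\lambda\in\N^{n+1}$ is good and $0\le k\le n$, then
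\[
\lambda'=(\lambda_1+1,\dots,\lambda_k+1,\lambda_{k+2},\dots,\lambda_{n+1})
\]
is good.

Suppose that $F$ is divisible by $x_i^{m+1}x_{i+1}^m$. Expand \eqref{eq:Delta} in powers of $x_i$ and use $\Delta(0,y)=1+\gamma y$. This shows that $T_iF$ is divisible by $x_i^m$, and that
\[
[x_i^m]\,T_iF=\frac{1+\gamma x_{i+1}}{x_{i+1}}\,[x_i^m]\,s_iF .
\]
Let $f_j=x^{n+1-j}(1+\gamma x)^{\lambda_j}$ and $m=n-k$. Applying the last formula for $i=k,\dots,1$ gives
\[
[x_1^m]\,T_1\cdots T_k\prod_{j=1}^{n+1}f_j(x_j)=\prod_{j\le k}\frac{1+\gamma x_{j+1}}{x_{j+1}}f_j(x_{j+1})\prod_{j>k+1}f_j(x_j).
\]
The right side is the initial term for $\lambda'$ in the variables $x_2,\dots,x_{n+1}$. For $v\in S_{[2,n+1]}$, the operator $T_v$ commutes with $[x_1^m]$, and $T_vT_1\cdots T_k=T_{vs_1\cdots s_k}$. This proves the claim.

Given a partition $\lambda$ with $n$ parts, start from the zero vector of length $n+\lambda_1$. Mark $n$ entries so that the $j$-th marked entry has $\lambda_j$ unmarked entries to its right. Deleting the unmarked entries one at a time by the claim produces $\lambda$.
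\end{proof}

\begin{proposition}\label{prop:circuit}
Let $\alpha<0<\beta$ and $\alpha+\gamma\ge0$. There is an $n$ with the following property. Let $\mu$ be a partition with $n$ distinct parts, let $\nu\in\N^n$, and let $\phi$ be a real polynomial that is positive and strictly increasing on $(0,\infty)$. Put
\[
\Phi_r=\bx^\nu\prod_{j=1}^n\phi(x_j)^{r\mu_j}.
\]
Then $T_w\Phi_r$ has a negative coefficient for some $w\in S_n$ and some integer $r\ge1$.
\end{proposition}

\begin{proof}
Here $a,\beta,\gamma,q>0$ and $p\ge0$. So $\theta=Q(1)P(2)$ is positive, and
\[
\Delta(x,y)=1+(p+\beta)x+\gamma y+pqxy
\]
is positive for $x,y>0$. Choose an integer $m>1+\theta/\min(a,\beta)$, and put $n=2m$. Suppose that all $T_w\Phi_r$ have non-negative coefficients.

\emph{Step 1: a product of $R$-matrices is non-negative.} Consider the vector
\[
\Psi_r(\bx)=\sum_{w\in S_n}(T_w\Phi_r)(\bx)\;\ep_{\pi_w(1)}\cdots\ep_{\pi_w(n)}\in V^{\otimes n}.
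\]
The definition of $H$ and the Hecke relation show that $H_i\Psi_r=T_i\Psi_r$, where $T_i$ acts on the entries. By \eqref{eq:Rcheck} and \eqref{eq:Delta},
\begin{equation}\label{eq:exchange}
\check R_{i,i+1}(x_i,x_{i+1})\,\Psi_r(\bx)=\Delta(x_i,x_{i+1})\,\Psi_r(s_i\bx).
\end{equation}

Fix $0<x_1<\dots<x_n$. By \eqref{eq:Delta}, each $T_w$ is a combination of permutations, with coefficients that are finite at $\bx$ and independent of $r$. The longest permutation $w_0$ occurs only in $T_{w_0}$, where its coefficient is
\[
C=\prod_{i<j}\frac{\Delta(x_i,x_j)}{x_j-x_i}>0 .
\]
By the rearrangement inequality, $(v\Phi_r)(\bx)/(w_0\Phi_r)(\bx)\to0$ as $r\to\infty$ for every $v\ne w_0$. Hence
\[
\Psi_r(\bx)/(w_0\Phi_r)(\bx)\longrightarrow C\,\ep_1\ep_2\cdots\ep_n .
\]

Now move the last $m$ coordinates of $\bx$ past the first $m$ by $m^2$ adjacent transpositions. By \eqref{eq:exchange}, the corresponding product of matrices $\check R(x_i,x_j)$, with $i\le m<j$, takes $\Psi_r(\bx)$ to a positive multiple of the value of $\Psi_r$ at a point with positive coordinates. That value has non-negative entries. Letting $r\to\infty$, we see that the product takes $\ep_1\cdots\ep_n$ to a vector with non-negative entries. Finally, let the first $m$ coordinates tend to $1$ and the last $m$ to $2$. Every factor tends to
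\[
\check R(1,2)=\theta+\bar H,
\]
and the resulting vector still has non-negative entries.

\emph{Step 2: one entry is negative.} Arrange the factors in a square. The cell $(i,j)$, for $1\le i,j\le m$, acts on positions $m-i+j$ and $m-i+j+1$. Here $i$ increases to the north and $j$ to the east. A cell takes its first input from the west and its second from the south, and it sends its first output north and its second east. The color $m+1-i$ enters row $i$, and the color $m+j$ enters column $j$. If the west input is the smaller one, the two colors go straight with weight $1$ or both turn with weight $\theta$.

We compute the entry at the word
\[
(m-1,\dots,2,1,\ m,\ m+1,\ 2m,2m-1,\dots,m+2).
\]
For this word, column $j<m$ emits the color $m-j$, and row $i<m$ emits the color $m+i+1$.

We claim that the north output of $(i,j)$ is $m-j$ whenever $j<i$. This is true for $i=m$. If it is true for a given $i$, then the color entering row $i$ leaves that row at $(i,i-1)$. So it goes straight through the cells $(i,j)$ with $j<i-1$, and the claim follows for $i-1$. The symmetric argument applies to the cells with $i<j$.

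Thus the colors go straight at every cell with $|i-j|\ge2$, and they turn at every cell with $|i-j|=1$. At all these cells the west input is the smaller one. The turns feed the two outputs of each diagonal cell into the next diagonal cell, so the diagonal cells see only the colors $m$ and $m+1$. The entry is therefore $\theta^{2m-2}E$, where $E$ is the diagonal entry of $(\theta+\bar H)^m$ at $\ep_m\ep_{m+1}$.

On the span of $\ep_m\ep_{m+1}$ and $\ep_{m+1}\ep_m$, the operator $\bar H$ has eigenvalues $a$ and $\beta$, and its diagonal entry at $\ep_m\ep_{m+1}$ is $0$. Hence
\[
E=\frac{a(\theta+\beta)^m-\beta(\theta+a)^m}{a-\beta}=-a\beta\,\frac{g(a)-g(\beta)}{a-\beta},\qquad g(s)=\frac{(\theta+s)^m}{s},
\]
where the difference quotient is read as $g'(a)$ if $a=\beta$. We have $g'(s)>0$ for $s>\theta/(m-1)$, so $E<0$ by the choice of $m$. This contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
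Sufficiency in all three parts follows from Theorems~\ref{thm:cone} and~\ref{thm:steep}. We prove necessity.

Each of the three families contains
\[
T_1x_1=1+px_1+\gamma x_2+pq\,x_1x_2 .
\]
So $p,\gamma\ge0$, and $q\ge0$ unless $p=0$. If $p=0$, then $q$ is the coefficient of $x_1x_2$ both in $T_1x_1^2$, whose exponent is steep, and in $\KN_{s_1s_2}$ for $n=3$. Thus $p,q,\gamma\ge0$ in all three parts.

(3) If $\alpha\beta<0$, then $\alpha<0<\beta$ by hypothesis. Apply Proposition~\ref{prop:circuit} with $\phi=x$, $\nu=0$ and $\mu$ steep. Every $r\mu$ is steep, so we get a contradiction.

(2) If $\alpha<0$, then $\gamma>0$. Suppose that $\beta>0$. Apply Proposition~\ref{prop:circuit} with $\phi=1+\gamma x$ and $\mu=\nu=\rho$. This contradicts Lemma~\ref{lem:delete}. So $\beta\le0$, and \eqref{eq:cone} holds.

(1) The case $\alpha<0$ follows from (2). If $\alpha=0$ and $\beta<0$, then \eqref{eq:cone} holds already. It remains to treat $\alpha,\beta\ge0$. Appending zeros to $\zeta$ does not change $K_\zeta$, so the condition $\zeta\subset\rho$ is no restriction. Consider $K_{(0,0,1,1)}=T_2T_3T_1T_2(x_1x_2)$. We have
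\[
T_1T_2(x_1x_2)=P_1(1+\gamma x_2)+x_3\big(\gamma(1+px_1+\gamma x_2)+pq(\gamma+b)x_1x_2\big).
\]
Apply $T_3$, set $x_4=0$, and take the coefficient of $x_1$. The result is
\[
p\,\Big(b(1+\gamma x_2)+\big(\gamma+q(\gamma+b)x_2\big)(1+px_3)\Big).
\]
The monomial $x_2$ has coefficient $0$, $p$, $b-p$, $0$ in the images under $T_2$ of $1$, $x_2$, $x_3$, $x_2x_3$, respectively. So the monomial $x_1x_2$ occurs in $K_{(0,0,1,1)}$ with coefficient
\[
p^2(2b\gamma+q\gamma+qb-p\gamma)=-(\alpha+\gamma)^2(\alpha\gamma+2\beta\gamma+\beta^2).
\]
If $\alpha+\gamma>0$, non-negativity forces $\beta=0$ and $\alpha\gamma=0$. If $\alpha=\gamma=0$, then $K_{(0,0,1)}=T_2T_1x_1$ has constant term $-\beta$, so again $\beta=0$. Hence either $\beta=\gamma=0\le\alpha$, or $\alpha=\beta=0\le\gamma$, and the latter satisfies \eqref{eq:cone}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABW} A.~Aggarwal, A.~Borodin and M.~Wheeler, \emph{Colored fermionic vertex models and symmetric functions}, Commun. Am. Math. Soc. \textbf{3} (2023), 400--630.

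\bibitem{BW} A.~Borodin and M.~Wheeler, \emph{Colored stochastic vertex models and their spectral theory}, Ast\'erisque \textbf{437} (2022).

\bibitem{BD} B.~Brubaker, A.~S.~Dasher, M.~Hu, N.~Jain, Y.~Li, Y.~Lin, M.~Mihaila, V.~Tran and I.~D.~\"Unel, \emph{Kirillov's conjecture on Hecke--Grothendieck polynomials}, Int. Math. Res. Not. IMRN (2026), no.~2, rnaf380; arXiv:2410.07960.

\bibitem{CZ} Y.~Chen and Z.~Zhang, \emph{A weak version of Kirillov's conjecture on Hecke--Grothendieck polynomials}, J. Combin. Theory Ser. A \textbf{186} (2022), 105555.

\bibitem{Da} A.~S.~Dasher, \emph{Universal divided difference operators and solvable lattice models}, Ph.D. thesis, University of Minnesota, 2025.

\bibitem{Ji} M.~Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{11} (1986), 247--252.

\bibitem{Ki} A.~N.~Kirillov, \emph{Notes on Schubert, Grothendieck and key polynomials}, SIGMA \textbf{12} (2016), 034.

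\bibitem{KRS} P.~P.~Kulish, N.~Yu.~Reshetikhin and E.~K.~Sklyanin, \emph{Yang--Baxter equation and representation theory: I}, Lett. Math. Phys. \textbf{5} (1981), 393--403.

\bibitem{Liu} R.~I.~Liu, \emph{Twisted Schubert polynomials}, Selecta Math. (N.S.) \textbf{28} (2022), Paper No.~87.

\bibitem{PS} J.~H.~H.~Perk and C.~L.~Schultz, \emph{New families of commuting transfer matrices in $q$-state vertex models}, Phys. Lett. A \textbf{84} (1981), 407--410.

\bibitem{PR} H.~Pittie and A.~Ram, \emph{A Pieri--Chevalley formula in the $K$-theory of a $G/B$-bundle}, Electron. Res. Announc. Amer. Math. Soc. \textbf{5} (1999), 102--107.

\bibitem{Ze} S.~Zemel, \emph{Polynomial divided difference operators satisfying the braid relations}, arXiv:2404.19395.

\end{thebibliography}

\end{document}
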